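\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short solution of the Congruence Subgroup Problem\\
for automorphisms of Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finitely generated nilpotent group, let
$\Gamma^{*}\cong\mathbb{Z}^{(d)}$ be its largest torsion free abelian quotient,
and let $Aut^{*}(\Gamma)$ be the image of $Aut(\Gamma)$ in $GL_{d}(\mathbb{Z})$.
Ben-Ezra and Lubotzky proved that the congruence kernel of $Aut(\Gamma)$ is
canonically isomorphic to the classical congruence kernel of $Aut^{*}(\Gamma)$.

We give a short proof of the full theorem from textbook properties of nilpotent
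groups. It uses no Lie algebras and no algebraic groups, and it does not
separate the torsion free case from the general one. The main step, strong
approximation for the kernel of $Aut(\Gamma)\to Aut^{*}(\Gamma)$, is a single
induction on the relations of $\Gamma$.
\end{abstract}

\section{Introduction}

For $G\leq GL_{n}(\mathbb{Z})$, the classical congruence subgroup problem (CSP)
is to determine the kernel of $\hat{G}\to GL_{n}(\hat{\mathbb{Z}})$, where a hat
stands for profinite completion. When $G=GL_{n}(\mathbb{Z})$, this kernel is
trivial for $n\geq3$ \cite{BLS,Men}, while for $n=2$ it is $\hat{F}_{\omega}$,
the free profinite group of countably infinite rank \cite{Mel,Lub}.

The problem makes sense with any finitely generated group $\Gamma$ in place of
$\mathbb{Z}^{(n)}$. The continuous automorphisms of $\hat{\Gamma}$ form a
profinite group $Aut(\hat{\Gamma})$, so every $G\leq Aut(\Gamma)$ has a
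\emph{congruence kernel}
\[
C(G,\Gamma)=\ker(\hat{G}\to Aut(\hat{\Gamma})).
\]
Write $C(\Gamma)$ for $C(Aut(\Gamma),\Gamma)$. Let
$\Gamma^{*}\cong\mathbb{Z}^{(d)}$ be the quotient of $\Gamma/[\Gamma,\Gamma]$ by
its torsion subgroup, and let $IA^{*}(\Gamma)$ and $Aut^{*}(\Gamma)$ be the
kernel and the image of $Aut(\Gamma)\to Aut(\Gamma^{*})=GL_{d}(\mathbb{Z})$. Our
purpose is to give a simple proof of the following theorem.

\begin{thm}[Ben-Ezra and Lubotzky \cite{BL}]\label{thm:main}
If $\Gamma$ is finitely generated and nilpotent, then
$Aut(\Gamma)\to Aut^{*}(\Gamma)$ induces an isomorphism
\[
C(\Gamma)\overset{\sim}{\longrightarrow}C(Aut^{*}(\Gamma),\Gamma^{*}).
\]
\end{thm}

A free nilpotent group of rank $n$ has $Aut^{*}(\Gamma)=GL_{n}(\mathbb{Z})$, so
the classical results give:

\begin{cor}[\cite{BL}]
The congruence kernel of a free nilpotent group of rank $n$ is
$\hat{F}_{\omega}$ if $n=2$, and is trivial if $n\geq3$.
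\end{cor}

Let $IA^{*}(\hat{\Gamma})=\ker(Aut(\hat{\Gamma})\to GL_{d}(\hat{\mathbb{Z}}))$.
As in \cite{BL}, Theorem \ref{thm:main} comes from a congruence subgroup
property and a strong approximation property for $IA^{*}(\Gamma)$.

\begin{thm}\label{thm:IA}
For a finitely generated nilpotent group $\Gamma$ the following hold.
\begin{enumerate}
\item $C(G,\Gamma)$ is trivial for every subgroup $G$ of $IA^{*}(\Gamma)$.
\item Every element of $IA^{*}(\hat{\Gamma})$ is a limit of elements of
$IA^{*}(\Gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:IA}]
Profinite completion is right exact, so the commutative diagram
\[
\begin{array}{ccccccccc}
 &  & \widehat{IA^{*}(\Gamma)} & \to & \widehat{Aut(\Gamma)} & \to &
 \widehat{Aut^{*}(\Gamma)} & \to & 1\\
 &  & \downarrow &  & \downarrow &  & \downarrow\\
1 & \to & IA^{*}(\hat{\Gamma}) & \to & Aut(\hat{\Gamma}) & \to &
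GL_{d}(\hat{\mathbb{Z}})
\end{array}
\]
has exact rows. The left vertical map is injective by part (1), and its image is
compact and dense by part (2). So it is bijective.

An element of $C(\Gamma)$ which dies in $\widehat{Aut^{*}(\Gamma)}$ comes from
the kernel of the left vertical map, and hence is trivial. Conversely, lift a
given $y\in C(Aut^{*}(\Gamma),\Gamma^{*})$ to $x\in\widehat{Aut(\Gamma)}$. The
image of $x$ in $Aut(\hat{\Gamma})$ lies in $IA^{*}(\hat{\Gamma})$, so it is also
the image of some $z\in\ker(\widehat{Aut(\Gamma)}\to\widehat{Aut^{*}(\Gamma)})$.
Then $xz^{-1}$ lies in $C(\Gamma)$ and maps to $y$.
\end{proof}

The proof of Theorem \ref{thm:IA} in \cite{BL} passes to a torsion free quotient
of $\Gamma$ and then to its lattice hull. It compares the rational and $p$-adic
Mal'cev correspondences, and finally applies the CSP and strong approximation for
unipotent algebraic groups. A direct argument for free nilpotent groups is
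sketched in \cite[\S4]{BL}. Later, Klukowski \cite{Kl} showed by elementary means
that a subgroup of $Out(\Gamma)$ has the congruence subgroup property whenever its
action on the abelianization does. This is a counterpart of the injectivity in
Theorem \ref{thm:main}, and it does not assert the surjectivity. For part (1) we
follow the same scheme as he does, combining the homomorphisms of Andreadakis
\cite{An} with an extension argument that he adapts from McReynolds \cite{Mc}. We
claim no novelty for that part.

Our contribution is the proof of part (2). Write $\Gamma=F/R$ with $F$ free
nilpotent. An element of $IA^{*}(\hat{\Gamma})$ is easily approximated by
homomorphisms $F\to\Gamma$, and the difficulty is to find an approximation which
kills $R$. We push the images of the relations down the lower central series, one
step at a time. At each step the possible errors form a \emph{coset} in a finitely
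generated nilpotent group. Good approximations have errors close to the identity,
and cosets are closed, so some approximation has no error. Arguments that work
through a central series are familiar from conjugacy separability \cite{Bl}, and
there are related local-global theorems for conjugacy and normalizers of subgroups
of polycyclic groups \cite{GS,RSZ}. We use none of these results.

In \S\ref{sec:basic} we list the facts that we need. The two parts of Theorem
\ref{thm:IA} are proved, independently of each other, in \S\ref{sec:csp} and
\S\ref{sec:approx}.

\section{Basic properties of Nilpotent Groups}\label{sec:basic}

For a group $B$, let $B=B_{1}\geq B_{2}\geq\cdots$ be the lower central series,
$B^{m}$ the subgroup generated by the $m$-th powers, and $B^{(n)}$ the direct
product of $n$ copies of $B$. When $B$ is finitely generated and nilpotent, we
have the following standard facts (see \cite[Chapter 5]{Ro}).
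\begin{itemize}
\item[(N1)] All subgroups of $B$ are finitely generated. Hence $B$ satisfies the
maximal condition, and every surjective endomorphism of $B$ is injective.
\item[(N2)] If $H\leq B$ and $HB_{2}=B$, then $H=B$.
\item[(N3)] The subgroups $B^{m}$ have finite index, and so form a base at $1$
for the profinite topology of $B$.
\item[(N4)] (Mal'cev) Every subgroup of $B$, and hence every coset, is closed in
this topology.
\end{itemize}
We recall why (N4) holds. By the maximal condition we may assume it for all proper
quotients of $B$. We may also assume that $B$ is infinite, so that it has a
central element $z$ of infinite order. For $H\leq B$, the subgroups
$H\langle z^{l}\rangle$ with $l\geq1$ are then closed. Either one of them equals
$H$, or $H\langle z\rangle=H\times\langle z\rangle$. In both cases their
intersection is $H$.

\begin{lem}\label{lem:agree}
If two homomorphisms $\varphi,\chi:A\to B$ agree modulo $B_{2}$, then their
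restrictions to $A_{i}$ agree modulo $B_{i+1}$, for every $i\geq1$.
\end{lem}

\begin{proof}
Use induction on $i$. The group $A_{i+1}$ is generated by the commutators $[a,b]$
with $a\in A_{i}$ and $b\in A$. Since $[B_{i+1},B]$ and $[B_{i},B_{2}]$ lie in
$B_{i+2}$, the class of $[\varphi(a),\varphi(b)]$ modulo $B_{i+2}$ depends only on
$\varphi(a)B_{i+1}$ and $\varphi(b)B_{2}$.
\end{proof}

From now on $\Gamma$ is generated by $y_{1},\ldots,y_{n}$ and satisfies
$\Gamma_{c+1}=1$, where $c\geq1$. Put $\delta(\Gamma)=\ker(\Gamma\to\Gamma^{*})$,
and let $e$ be the order of the finite group $T=\delta(\Gamma)/\Gamma_{2}$.

\begin{lem}\label{lem:e}
Let $m$ be a multiple of $e$. Then $\delta(\Gamma)\cap\Gamma^{m}\leq\Gamma_{2}$,
and the only subgroup $H$ with $H\delta(\Gamma)=H\Gamma^{m}=\Gamma$ is $\Gamma$
itself.
\end{lem}

\begin{proof}
Write $\bar{\Gamma}=\Gamma/\Gamma_{2}\cong\mathbb{Z}^{(d)}\oplus T$ additively.
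As $mT=0$, we have $T\cap m\bar{\Gamma}=0$, which is the first assertion. The
image $\bar{H}$ of $H$ satisfies $\bar{H}+T=\bar{\Gamma}$, so
$m\bar{\Gamma}=m\bar{H}$. Hence $\bar{H}=\bar{H}+m\bar{\Gamma}=\bar{\Gamma}$, and
(N2) applies.
\end{proof}

By (N3), $Aut(\hat{\Gamma})=\varprojlim Aut(\Gamma/\Gamma^{m})$, with the
integers $m$ ordered by divisibility. An element $\alpha=(\alpha_{m})$ belongs to
$IA^{*}(\hat{\Gamma})$ exactly when every $\alpha_{m}$ induces the identity on
$\Gamma/\delta(\Gamma)\Gamma^{m}$.

\section{The Congruence Subgroup Property}\label{sec:csp}

For $G\leq Aut(\Gamma)$ put $G(m)=\ker(G\to Aut(\Gamma/\Gamma^{m}))$. The first
part of Theorem \ref{thm:IA} is equivalent to:

\begin{prop}
If $G\leq IA^{*}(\Gamma)$, then every finite index subgroup $H$ of $G$ contains
some $G(m)$.
\end{prop}

\begin{proof}
We use induction on $c$. If $c=1$, then $G(e)$ is trivial by Lemma \ref{lem:e}.
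Let $c\geq2$ and $K=\ker(G\to Aut(\Gamma/\Gamma_{c}))$. By Lemma \ref{lem:agree},
$K$ fixes $\Gamma_{c}$ pointwise, so
\[
\theta:K\to\Gamma^{(n)},\qquad
\theta(\sigma)=(y_{1}^{-1}\sigma(y_{1}),\ldots,y_{n}^{-1}\sigma(y_{n}))
\]
is an injective homomorphism. The complement of $\theta(H\cap K)$ in $\theta(K)$
is a finite union of cosets. By (N4) it is closed in $\Gamma^{(n)}$, so it misses
$(\Gamma^{m})^{(n)}$ for some $m$. This says that $K\cap G(m)\leq H$.

The image of $G$ in $Aut(\Gamma/\Gamma_{c})$ lies in $IA^{*}(\Gamma/\Gamma_{c})$,
and the image of $H\cap G(m)$ has finite index in it. By induction there is a
multiple $l$ of $m$ with $G(l)\leq(H\cap G(m))K$. Write $\sigma\in G(l)$
accordingly as $h\kappa$. Then $\kappa=h^{-1}\sigma\in K\cap G(m)\leq H$, and so
$\sigma\in H$.
\end{proof}

\section{Strong Approximation}\label{sec:approx}

Fix $\alpha=(\alpha_{m})\in IA^{*}(\hat{\Gamma})$. Throughout this section $m$
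ranges over the positive multiples of $e$. Let $F$ be the free nilpotent group of
class $c$ on $x_{1},\ldots,x_{n}$, and define $\pi:F\to\Gamma$ by
$\pi(x_{j})=y_{j}$. Put
\[
R=\ker\pi,\qquad R_{i}=R\cap F_{i}.
\]
(This is an exception to our notation: $R_{i}$ is not the lower central series of
$R$.) For $k\geq0$, let $X_{k}(m)$ be the set of homomorphisms
$\varphi:F\to\Gamma$ such that
\begin{itemize}
\item[(a)] $\varphi$ agrees with $\pi$ modulo $\delta(\Gamma)$;
\item[(b)] $\varphi(w)\Gamma^{m}=\alpha_{m}(\pi(w)\Gamma^{m})$ for all $w\in F$;
\item[(c)] $\varphi(R_{i})\leq\Gamma_{i+k}$ for all $i\geq1$.
\end{itemize}
Any two members of $X_{k}(m)$ agree modulo $\delta(\Gamma)\cap\Gamma^{m}$, and
each member is onto modulo $\delta(\Gamma)$ and modulo $\Gamma^{m}$. Hence, by
Lemma \ref{lem:e}, \emph{the members of $X_{k}(m)$ are surjective and agree with
one another modulo $\Gamma_{2}$}.

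\begin{prop}\label{prop:nonempty}
All the sets $X_{k}(m)$ are nonempty.
\end{prop}

This proposition gives the second part of Theorem \ref{thm:IA}. Indeed, a map
$\varphi\in X_{c}(m)$ kills $R=R_{1}$, so $\varphi=\sigma\pi$ for a surjective
endomorphism $\sigma$ of $\Gamma$. By (N1), $\sigma$ is an automorphism. It lies
in $IA^{*}(\Gamma)$ by (a), and it induces $\alpha_{m}$ by (b). As the multiples
of $e$ are cofinal, $\alpha$ is a limit of such automorphisms.

The proposition rests on the following lemma, in which $\tau$ plays the role of
the composition ``$\varphi\circ\chi^{-1}\circ\omega$''.

\begin{lem}\label{lem:three}
For any $\varphi,\chi,\omega\in X_{k}(m)$ there is $\tau\in X_{k}(m)$ such that
\begin{equation}\label{eq:three}
\tau(r)\equiv\varphi(r)\chi(r)^{-1}\omega(r)\pmod{\Gamma_{i+k+1}}
\qquad\text{for all }i\geq1,\ r\in R_{i}.
\end{equation}
\end{lem}

\begin{proof}
Since $\chi(x_{j})^{-1}\omega(x_{j})\in\Gamma_{2}=\chi(F_{2})$, we can choose
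$\beta(x_{j})\in x_{j}F_{2}$ with $\chi(\beta(x_{j}))=\omega(x_{j})$. This defines
an endomorphism $\beta$ of $F$ which is the identity modulo $F_{2}$ and satisfies
$\chi\beta=\omega$. Put $\tau=\varphi\beta$. Modulo
$\delta(\Gamma)\cap\Gamma^{m}$, the map $\tau$ agrees with $\chi\beta=\omega$, so
it satisfies (a) and (b). Condition (c) will follow from (\ref{eq:three}), whose
right side lies in $\Gamma_{i+k}$.

Let $r\in R_{i}$. By Lemma \ref{lem:agree}, $\beta(r)=rt$ with $t\in F_{i+1}$.
Thus
\[
\tau(r)=\varphi(r)\varphi(t),\qquad
\chi(t)=\chi(r)^{-1}\omega(r)\in\Gamma_{i+k},
\]
and it remains to show that $\varphi(t)\equiv\chi(t)$ modulo $\Gamma_{i+k+1}$.

We claim that $t\in R_{i+1}F_{i+k}$. For $k\leq1$ this is clear. For $k\geq2$,
both $\pi$ and $\chi$ induce surjections
\[
F_{i+1}/R_{i+1}F_{i+k}\longrightarrow\Gamma_{i+1}/\Gamma_{i+k};
\]
for $\chi$ we use (c) here. The one induced by $\pi$ is an isomorphism, because
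$F_{i+1}\cap RF_{i+k}=R_{i+1}F_{i+k}$. By (N1), the one induced by $\chi$ is then
an isomorphism too. As $\chi(t)\in\Gamma_{i+k}$, the claim follows.

Now $\varphi$ and $\chi$ agree modulo $\Gamma_{i+k+1}$ on $R_{i+1}$, since by (c)
both map it into $\Gamma_{i+k+1}$. They also agree modulo $\Gamma_{i+k+1}$ on
$F_{i+k}$, by Lemma \ref{lem:agree}. So they do on $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonempty}]
We use induction on $k$, for all $m$ at once. For $k=0$, condition (c) is
automatic. Since $\alpha\in IA^{*}(\hat{\Gamma})$, the cosets
$y_{j}\delta(\Gamma)$ and $\alpha_{m}(y_{j}\Gamma^{m})$ intersect. Sending each
$x_{j}$ to a point of this intersection defines a member of $X_{0}(m)$.

Assume the assertion for $k$, and fix $m$. By (N1) we can choose finite generating
sets $S_{i}$ of $R_{i}$ for $1\leq i\leq c$. Define the \emph{error} of
$\varphi\in X_{k}(m)$ by
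\[
\varepsilon(\varphi)=(\varphi(r)\Gamma_{i+k+1})_{i,r}\ \in\
B=\prod_{i=1}^{c}\prod_{r\in S_{i}}\Gamma/\Gamma_{i+k+1}.
\]
Then $\varphi\in X_{k+1}(m)$ if and only if $\varepsilon(\varphi)=1$.

The set $E=\varepsilon(X_{k}(m))$ is nonempty, and by Lemma \ref{lem:three} it
contains $uv^{-1}w$ whenever it contains $u,v,w$. So $E$ is a coset of a subgroup
of the finitely generated nilpotent group $B$, and by (N4) it is closed.

For every $l\geq1$, the induction hypothesis provides some
$\varphi\in X_{k}(lm)\subseteq X_{k}(m)$. By (b), $\varphi(R)\leq\Gamma^{lm}$, so
$\varepsilon(\varphi)\in B^{l}$. Thus $E$ meets every neighborhood of $1$.
Therefore $1\in E$, and $X_{k+1}(m)$ is nonempty.
\end{proof}

This proves Theorem \ref{thm:IA}, and with it Theorem \ref{thm:main}.

\end{document}
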